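\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Log-concavity and strict unimodality of the\\ $q$-super Catalan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_0,\dots,a_D$ be the coefficients of
$A_{m,n}(q)=[2m]_q![2n]_q!/([m]_q![n]_q![m+n]_q!)$. Qin proved that they
are unimodal, with strict inequalities in a range of degrees when
$\max(m,n)\ge1000$. We prove that $a_k^2>a_{k-1}a_{k+1}$ for all $m,n$
and all $20000\le k\le D-20000$. We also lower the threshold $1000$ to
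$140$, list every equality between neighboring coefficients above this
threshold, and find the exact order of $(a_k-a_{k-1})/a_k$. Total
positivity and the Tur\'an inequalities of each fixed order hold outside
a number of end coefficients that is independent of $m,n$. The proofs
compare $A_{m,n}$ with a product $\prod(1+q^j)$ and need no machine
verification.

\medskip
\textbf{MSC:} 05A20
\end{abstract}

\section{Introduction}\label{sec:intro}
Write $[j]_q=(1-q^j)/(1-q)$ and $[j]_q!=[1]_q\cdots[j]_q$, with
$[0]_q!=1$. For integers $m,n\ge0$, the \emph{$q$-super Catalan
polynomial} is
\[
 A_{m,n}(q)=\frac{[2m]_q!\,[2n]_q!}{[m]_q!\,[n]_q!\,[m+n]_q!}
 =\sum_{k=0}^Da_kq^k,\qquad D=m^2+n^2-mn .
\]
Its coefficients satisfy $a_k=a_{D-k}$, and they are nonnegative integers
by a theorem of Warnaar and Zudilin \cite[Proposition~2]{WZ11}. The family
contains the Gaussian polynomials $A_{0,n}=\qbinom{2n}{n}_q$ and
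$A_{m,2m}=\qbinom{4m}{m}_q$. We put $N=\max(m,n)$.

Unimodality of $A_{m,n}$ was conjectured by Allen (see \cite{AG14}) and
suggested again in \cite{WZ25}. Qin \cite[Theorem~1.1]{Q26} recently
proved it, and showed that
\begin{equation}\label{eq:qin}
 a_k>a_{k-1}\qquad(N\ge1000,\quad N<k\le D/2).
\end{equation}
That proof uses an exact computation for $N\le1000$ and interval
arithmetic for one of its analytic estimates.

Finer properties are known for related sequences. For Gaussian
polynomials, Pak and Panova \cite{PP13} proved strict unimodality, and
Melczer, Panova and Pemantle \cite{MPP20} found asymptotics for the
differences of coefficients. Ono \cite{O25} obtained higher Tur\'an
inequalities for $q$-multinomial coefficients within a bounded number of
standard deviations of the middle. The partition function $p(k)$ is
log-concave for $k\ge26$ \cite{N78,DP15}, and it eventually satisfies the
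iterated and higher-order versions of this inequality \cite{HZ19,GORZ19}.

Our first result extends \eqref{eq:qin} and strengthens it to
log-concavity.

\begin{theorem}\label{thm:main}
Let $m,n\ge0$.
\begin{enumerate}
\item[\rm(i)] If $N\ge140$ and $1\le k\le D/2$, then $a_k>a_{k-1}$,
except that $a_k=a_{k-1}$ when $k=1$ and when $(\min(m,n),k)$ is $(1,2)$
or $(2,3)$.
\item[\rm(ii)] If $20000\le k\le D-20000$, then $a_k^2>a_{k-1}a_{k+1}$.
\end{enumerate}
\end{theorem}

Both inequalities have quantitative forms of the exact order.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that, for $N\ge140$,
\begin{align*}
 c\,\frac{D+1-2k}{D\sqrt k}\le\frac{a_k-a_{k-1}}{a_k}
 &\le C\,\frac{D+1-2k}{D\sqrt k}&&(4\le k\le D/2),\\
 c\,k^{-3/2}\le\frac{a_k^2}{a_{k-1}a_{k+1}}-1&\le C\,k^{-3/2}
 &&(20000\le k\le D/2).
\end{align*}
\end{theorem}

Log-concavity is the first member of three standard hierarchies, and each
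of them holds to every order. Put $(\mathcal La)_k=a_k^2-a_{k-1}a_{k+1}$.

\begin{theorem}\label{thm:higher}
For every $d\ge1$ there is a constant $K_d$ such that the following hold
for all $m,n\ge0$, with $I=[K_d,D-K_d]$.
\begin{enumerate}
\item[\rm(a)] If $i_1<\dots<i_d$ and $j_1<\dots<j_d$ are integers and
every difference $i_p-j_{p'}$ lies in $I$, then
$\det(a_{i_p-j_{p'}})_{p,p'=1}^d>0$.
\item[\rm(b)] For $k\in I$, the Jensen polynomial
$\sum_{j=0}^d\binom dja_{k+j}X^j$ has $d$ distinct real zeros.
\item[\rm(c)] For $k\in I$, one has $(\mathcal L^da)_k>0$.
\end{enumerate}
\end{theorem}

Neither restriction in Theorem~\ref{thm:main} can simply be deleted. The
polynomial $A_{2,6}$ has $a_8=a_9$. Also $a_k=p(k)$ for $k\le\min(m,n)$,
and $p(25)^2<p(24)p(26)$. We do not claim that $140$ and $20000$ are
optimal, and we have not listed the equalities for the finitely many
pairs with $N\le139$. These pairs are now the only ones for which Allen's
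conjecture depends on the computation in \cite{Q26}.

As in \cite{Q26}, we extract coefficients on a circle through a saddle
point. We borrow from that paper the pairing of Euler factors and a
comparison with the partition product \cite[Lemmas~3.1 and~4.3]{Q26}, and
we reprove the forms that we need. The saddle-point approach to
log-concavity goes back at least to Odlyzko and Richmond \cite{OR85}, and
the Hermite limit behind Theorem~\ref{thm:higher}(b) is the method of
\cite{GORZ19}. We add three ingredients. Near the saddle, the variance,
modulus and phase of $A_{m,n}$ lie between those of $\prod_{j\le N}(1+q^j)$
and those of its square. Away from the saddle, termwise bounds for a
Lambert series replace both the positive recurrence and the interval
arithmetic of \cite{Q26}. In low degrees, we double the multiplicities of
a partition.

Section~\ref{sec:prelim} contains the comparison near the saddle, and
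Section~\ref{sec:modulus} treats the rest of the circle.
Section~\ref{sec:integrals} estimates the integrals for the second and
first differences. The three theorems are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
From now on $0\le m\le n=N$, $N\ge140$, and $A=A_{m,N}$. We write
$\sinc y=(\sin y)/y$ and $\Li_2(z)=\sum_{\ell\ge1}z^\ell/\ell^2$.
Intervals of indices consist of integers. We have
\[
 A(q)=\prod_{j=1}^{2N}(1-q^j)^{-e_j},\qquad
 e_j=\mathbf1_{j\le m}+\mathbf1_{j\le N}+\mathbf1_{j\le m+N}
     -\mathbf1_{j\le2m}-\mathbf1_{j\le2N}.
\]
Thus $e_j=1$ on $\mathcal V=[1,N]\setminus(m,2m]$, $e_j=-1$ on
$\mathcal U=(N,2m]\cup(m+N,2N]$, and $e_j=0$ elsewhere. Note that
$|\mathcal U|=|\mathcal V|$ and $1\in\mathcal V$.

For a tilt $\lambda>0$ and an angle $0\le\theta\le\pi$, put
\begin{gather*}
 r=e^{-\lambda},\quad w=re^{i\theta},\quad M=1/\lambda,\quad
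 u=N\lambda,\quad s=e^{-u},\\
 t=N\theta,\quad \tau=M\theta,\quad
 \alpha_j=j\lambda/2,\quad\beta_j=j\theta/2 .
\end{gather*}
The numbers $p_j=a_jr^j/A(r)$ form a probability distribution. Its mean
and variance are
\[
 \mu=\sum_j\frac{e_j\,j}{e^{j\lambda}-1},\qquad
 V=-\mu'=\sum_j\frac{e_j\,j^2}{4\sinh^2\alpha_j}.
\]
The mean decreases from $D/2$ at $\lambda=0$ to $0$ at infinity. Hence
every integer $1\le k\le D/2$ has a unique \emph{saddle} $\lambda\ge0$
with $\mu=k$. Since $e_j\le1$, comparison with an integral gives
\begin{equation}\label{eq:mean}
 \mu\le\pi^2M^2/6 .
\end{equation}
Let $\phi(\theta)=e^{-i\mu\theta}A(w)/A(r)$. At the saddle of $k$,
Fourier inversion gives
\begin{align}
 2p_k-p_{k-1}-p_{k+1}
 &=\frac1\pi\int_0^\pi4\sin^2(\theta/2)\,\Re\phi(\theta)\,d\theta,
 \label{eq:second}\\
 \frac{r^k(a_k-a_{k-1})}{A(r)}
 &=\frac1\pi\int_0^\pi\Re\bigl((1-w)\phi(\theta)\bigr)\,d\theta .
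 \label{eq:first}
\end{align}
The factor $(1-q^j)^{-1}$ contributes
$e^{-i\beta_j\coth\alpha_j}\sinh\alpha_j/\sinh(\alpha_j-i\beta_j)$ to
$\phi$. Therefore $\phi=e^{-R-i\Phi}$ with $R=\sum_je_j\rho_j$ and
$\Phi=\sum_je_j\varphi_j$, where
\[
 \rho_j=\frac12\log\Bigl(1+\frac{\sin^2\beta_j}{\sinh^2\alpha_j}\Bigr),
 \qquad
 \varphi_j=\beta_j\coth\alpha_j-\arg\sinh(\alpha_j+i\beta_j).
\]
The argument is continuous in $\theta$ and vanishes at $\theta=0$.
Nonnegativity of the coefficients gives $R\ge0$ at every real angle.

Each of $\mu,V,R,\Phi$ has the form $\sum_je_j\psi(j)$. The following
inequality removes $m$ from such sums.

\begin{lemma}\label{lem:sandwich}
If $\psi$ is nonincreasing on $[1,2N]$, then
\[
 \sum_{j=1}^N\bigl(\psi(j)-\psi(2j)\bigr)\le\sum_{j=1}^{2N}e_j\psi(j)
 \le2\sum_{j=1}^N\bigl(\psi(j)-\psi(2j)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $j\le2N$ and put $f(y)=\min(j,y)$. Then
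\[
 T(j):=\sum_{i\le j}e_i=f(m)+f(N)+f(m+N)-f(2m)-f(2N).
\]
Let $T_0(j)=2f(N)-f(2N)=\min(j,2N-j)$. As $f$ is concave and $f(0)=0$,
\begin{align*}
 2T(j)-T_0(j)&=\{2f(m)-f(2m)\}+\{2f(m+N)-f(2m)-f(2N)\}\ge0,\\
 T_0(j)-T(j)&=\{f(2m)-f(m)\}-\{f(N+m)-f(N)\}\ge0 .
\end{align*}
Since $T(j)$ is an integer, $T_1(j)\le T(j)\le2T_1(j)$, where
\[
 T_1(j)=\lceil T_0(j)/2\rceil=\#\{i\le N:i\le j<2i\}.
\]
Multiply by $\psi(j)-\psi(j+1)\ge0$, sum over $j<2N$, and use $T(2N)=0$.
\end{proof}

Applied to the mean and the variance, the lemma gives
\begin{equation}\label{eq:meanvar}
 \sum_{j\le N}\frac{j}{e^{j\lambda}+1}\le\mu
 \le2\sum_{j\le N}\frac{j}{e^{j\lambda}+1},\qquad
 W\le V\le2W,\quad W=\sum_{j\le N}\frac{j^2}{4\cosh^2\alpha_j}.
\end{equation}
The quantity $W$ decreases with $\lambda$, and it sets the scale of our
integrals. Put $v=\lambda^2W$ and
\[
 x=\theta\sqrt W=\tau\sqrt v,\qquad
 \delta=\max_{j\le N}\frac{j^2}{4W\cosh^2\alpha_j},\qquad
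 \kappa=\frac1{12W^{3/2}}\sum_{j\le N}
        \frac{j^3\tanh\alpha_j}{\cosh^2\alpha_j}.
\]

\begin{lemma}\label{lem:local}
If $t\le\pi$, then
\begin{equation}\label{eq:lobe}
 R\ge\frac{x^2}2-\frac16\sum_{j\le N}\frac{\beta_j^4}{\cosh^2\alpha_j}
 \ge\frac{x^2}2(1-0.0504\,t^2)\ge\frac{x^2}4 .
\end{equation}
If $\delta x^2<1$, then $0\le\Phi\le\kappa x^3/(1-\delta x^2)$. If both
conditions hold, then $R\le x^2/(1-\delta x^2)$.
\end{lemma}
\begin{proof}
Let $t\le\pi$. Then $\beta_j\le\pi$ for $j\le2N$, so
$\sin\beta_j/\sinh\alpha_j$ and $\rho_j$ are nonincreasing in $j$. We
apply Lemma~\ref{lem:sandwich}, noting that
\[
 \rho_j-\rho_{2j}
 =-\frac12\log\Bigl(1-\frac{\sin^2\beta_j}{\cosh^2\alpha_j}\Bigr),\qquad
 \sum_{j\le N}\frac{\beta_j^2}{\cosh^2\alpha_j}=x^2,\qquad
 \frac{\beta_j^2}{\cosh^2\alpha_j}\le\delta x^2 .
\]
The inequalities $y\le-\log(1-y)\le y/(1-y)$ and
$\sin^2\beta\ge\beta^2-\beta^4/3$ give the upper bound for $R$ and the
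first bound in \eqref{eq:lobe}. The mean of $j^2$ with weights
$j^2/\cosh^2\alpha_j$ is at most its mean with weights $j^2$, which is
$(3N^2+3N-1)/5\le12\cdot0.0504N^2$. This completes \eqref{eq:lobe}.

For the phase, regard $j$ as a real variable and drop the subscripts of
$\alpha,\beta$. With $H=\coth\alpha-\alpha/\sinh^2\alpha$,
\[
 j\frac{\partial\varphi_j}{\partial j}
 =\beta H-\Im\bigl((\alpha+i\beta)\coth(\alpha+i\beta)\bigr)
 =\frac{\beta H\sin^2\beta-\alpha(\beta-\sin\beta\cos\beta)}
       {\sinh^2\alpha+\sin^2\beta}.
\]
We claim that $H\le\frac23\alpha$ and
$\beta-\sin\beta\cos\beta\ge\frac23\beta\sin^2\beta$. Indeed,
\begin{align*}
 (\tfrac23\alpha\sinh^2\alpha-\sinh\alpha\cosh\alpha+\alpha)'
 &=\tfrac43\sinh\alpha\,(\alpha\cosh\alpha-\sinh\alpha)\ge0,\\
 (\beta-\sin\beta\cos\beta-\tfrac23\beta\sin^2\beta)'
 &=\tfrac43\sin\beta\,(\sin\beta-\beta\cos\beta)\ge0\quad(\beta\le\pi),
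\end{align*}
and $\beta-\frac12\ge\frac23\beta$ for $\beta\ge\pi$. Thus $\varphi_j$ is
nonincreasing in $j$ at every angle. Finally, for $j\le N$,
\[
 0\le\varphi_j-\varphi_{2j}=\arg\cosh(\alpha+i\beta)-\beta\tanh\alpha
 =\int_0^\beta\frac{\tanh\alpha\,\sin^2y}{\cosh^2\alpha-\sin^2y}\,dy,
\]
and the integral is at most
$\beta^3\tanh\alpha/(3(1-\delta x^2)\cosh^2\alpha)$.
Lemma~\ref{lem:sandwich} gives the bounds for $\Phi$.
\end{proof}

To evaluate these parameters, let $g(y)=y^2/(4\cosh^2(y/2))$, so that
$v=\sum_{j\le N}g(j\lambda)$. Its integral is
\[
 G(u)=\int_0^ug(y)\,dy=\frac{\pi^2}6
 -\sum_{\ell\ge1}(-1)^{\ell-1}e^{-\ell u}
   \Bigl(u^2+\frac{2u}\ell+\frac2{\ell^2}\Bigr).
\]
This series gives
\[
 0.398<G(2)<0.399,\quad G(2.5)>0.615,\quad G(4)>1.175,\quad G(7)>1.585 .
\]
The functions $g$, $g_1=y\tanh(y/2)\,g$ and $g_2=y^2g$ are log-concave,
with maxima below $0.44$, $1.2$ and $4.6$. The integrals of $g_1$ and
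$g_2$ over $(0,\infty)$ are $\pi^2/2$ and $7\pi^4/30$. For a nonnegative
unimodal function $f$ we have
\begin{equation}\label{eq:riemann}
 \Bigl|\sum_{j\le N}f(j\lambda)-M\int_0^uf(y)\,dy\Bigr|\le\max f;
 \quad\text{in particular}\quad|v-MG(u)|\le0.44 .
\end{equation}

\begin{lemma}\label{lem:parameters}
If $u\le2$, then $0.0497N^3\le W\le0.0843N^3$, $\delta\le3/140$, and
$\kappa\le0.063$. If $u\ge2$, then
\[
 \begin{array}{c|ccc}
 M\ge13&20\le v\le1.68M&\delta\le0.022&\kappa\le0.228\\
 M\ge110&43\le v\le1.68M&\delta\le0.0103&\kappa\le0.077.
 \end{array}
\]
If $u\ge7$ and $M\ge13$, then $R\le1.07x^2$ at every angle.
\end{lemma}
\begin{proof}
Let $u\le2$. Since $g$ increases on $[0,2]$,
\[
 (N/2)^3G(2)\le W(2/N)\le W\le N(N+1)(2N+1)/24 .
\]
The maximum defining $\delta$ is attained at $j=N$, and
$W\ge N^3/(12\cosh^2\alpha_N)$. Hence $\delta\le3/N$. The bound for
$\kappa$ follows from $\tanh\alpha/\cosh^2\alpha\le0.385$ and
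$\sum_{j\le N}j^3\le0.254N^4$.

Let $u\ge2$ and $Y=MG(u)$. If $M\ge110$, then $Y\ge43.7$. If $M\ge13$, use
$M\ge140/u$ on the intervals $[2,2.5]$, $[2.5,4]$ and $[4,7]$ of $u$, and
$M\ge13$ for $u\ge7$. In each case $Y\ge20.6$. Now \eqref{eq:riemann}
gives the bounds for $v$ and for $\delta\le0.44/v$.

We next show that $\int_0^ug_1\le2.34\,G(u)^{3/2}$. The function
$\Delta(y)=3.51^2G(y)-y^2\tanh^2(y/2)$ vanishes at zero, and
\[
 \Delta'(y)=g(y)\bigl(3.51^2-8y^{-1}\sinh^2(y/2)-4\tanh(y/2)\bigr).
\]
The bracket decreases, so $\Delta$ is first positive and then negative.
The derivative of $2.34\,G(u)^{3/2}-\int_0^ug_1$ has the sign of
$\Delta(u)$. This difference vanishes at zero and tends to
$2.34(\pi^2/6)^{3/2}-\pi^2/2>0$, so it is nonnegative. Therefore
\[
 \kappa=\frac1{3v^{3/2}}\sum_{j\le N}g_1(j\lambda)
 \le\frac13\Bigl(\frac{2.34}{\sqrt M}+\frac{1.2}{Y^{3/2}}\Bigr)
    \Bigl(1-\frac{0.44}Y\Bigr)^{-3/2},
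\]
which gives the last column of the table.

Finally, discarding $\mathcal U$ and comparing with an integral,
\[
 R\le\frac{\tau^2}2\sum_{j\ge1}\frac{\alpha_j^2}{\sinh^2\alpha_j}
 \le\frac{\pi^2}6M\tau^2 .
\]
For $u\ge7$ and $M\ge13$ we have $v\ge1.55M$, whence $R\le1.07x^2$.
\end{proof}

\section{The modulus away from the saddle}\label{sec:modulus}
In this section we bound $R$ from below for $t\ge\pi$.

\subsection{The Lambert series}
Expansion of the logarithms gives
\[
 R=M\sum_{\ell\ge1}\frac{E_\ell}{\ell^2},\qquad
 E_\ell=\ell\lambda\sum_je_jr^{j\ell}(1-\cos j\ell\theta).
\]
We bound the $\ell$th term by means of
\[
 \epsilon_\ell=\frac{1-r^\ell}{|1-w^\ell|}
 =\Bigl(1+\frac{\sin^2\beta_\ell}{\sinh^2\alpha_\ell}\Bigr)^{-1/2}
 \le\frac{\sinh\alpha_\ell}{|\sin\beta_\ell|}
\]
and the functions
\begin{align*}
 h_1(\epsilon,z)&=1-\epsilon^2-(1+\epsilon)z+(1-\epsilon)z^2
   -\frac{(1+\epsilon)^2(1+z)^2}{4(1-\epsilon)},\\
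 h_2(\epsilon,z)&=\tfrac12(1-\epsilon^2)-\tfrac32(1+\epsilon)z
   +(1-\epsilon)z^2 .
\end{align*}
Both decrease in each variable for $0\le\epsilon<1$ and $0\le z\le1/2$.

\begin{lemma}\label{lem:lambert}
The following bounds hold.
\begin{enumerate}
\item[\rm(i)] $E_\ell\ge-2s^\ell$, and
$E_\ell\ge h_1(\epsilon_\ell,s^\ell)$ if $\epsilon_\ell<1$. The sum of
$E_\ell/\ell^2$ over even $\ell$ is nonnegative.
\item[\rm(ii)] $R\ge M\sum_{\ell\ge1}h_2(\epsilon_\ell,s^\ell)/\ell^2$.
\item[\rm(iii)] If $u\ge2$, $M\ge13$, and $J$ is a positive integer with
$J\theta\le4$, then
\[
 \frac RM\ge\frac12\Bigl(\sum_{\ell\le J}\frac1{\ell^2}-\frac J{676}\Bigr)
 \frac{\tau^2}{1+\tau^2}-3.01s .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\ell$. Put $\omega=\ell\lambda/(e^{\ell\lambda}-1)\le1$ and
$\sigma_i=\ell\lambda\sum_{j>i}r^{j\ell}(1-\cos j\ell\theta)$. The
geometric series give
\begin{equation}\label{eq:sigma}
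 \sigma_0=\alpha_\ell\coth\alpha_\ell\,(1-\epsilon_\ell^2)
 \ge1-\epsilon_\ell^2,\qquad
 |\sigma_i-\omega r^{i\ell}|\le\epsilon_\ell\,\omega r^{i\ell}.
\end{equation}
Hence $E_\ell\ge-\sigma_N\ge-2s^\ell$. Moreover
$E_\ell=\sigma_0-\sigma_m-\sigma_N-\sigma_{m+N}+\sigma_{2m}+\sigma_{2N}$.
With $y=r^{m\ell}$ and $z=s^\ell$, this yields
\[
 E_\ell\ge1-\epsilon_\ell^2-\omega\bigl\{(1+\epsilon_\ell)(y+z+yz)
 -(1-\epsilon_\ell)(y^2+z^2)\bigr\}.
\]
The expression in braces is nonnegative. Replacing $\omega$ by $1$ and
maximizing it over real $y$ gives $h_1$. The even terms of the series for
$R$ add up to half the value of $R$ at $(2\lambda,2\theta)$, which is
nonnegative. This proves (i).

As in \cite[Lemma~4.3]{Q26}, positivity of $\qbinom{2m}{m}_q$ gives
\[
 \sum_{m<j\le2m}\rho_j\le\sum_{j\le m}\rho_j\le\sum_{j\in\mathcal V}\rho_j,
 \qquad\text{so}\qquad
 \sum_{j\in\mathcal V}\rho_j\ge\frac12\sum_{j\le N}\rho_j .
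\]
Since $\mathcal U\subseteq(N,2N]$, we obtain
\begin{equation}\label{eq:half}
 R\ge\frac12\sum_{j\ge1}\rho_j-\frac32\sum_{j>N}\rho_j+\sum_{j>2N}\rho_j .
\end{equation}
The $\ell$th Lambert term on the right is
$M\ell^{-2}(\frac12\sigma_0-\frac32\sigma_N+\sigma_{2N})$, so (ii) follows
from \eqref{eq:sigma} in the same way.

For (iii), drop the last sum in \eqref{eq:half}. As $s\le e^{-2}$,
\[
 \frac32\sum_{j>N}\rho_j\le\frac32\sum_{j>N}\log\frac{1+r^j}{1-r^j}
 \le3M\sum_{\ell\ \mathrm{odd}}\frac{s^\ell}{\ell^2}\le3.01sM .
\]
Also $\sum_{j\ge1}\rho_j\ge M\sum_{\ell\le J}(1-\epsilon_\ell^2)/\ell^2$.
For $0<\beta_\ell\le2$ we have $|\cot\beta_\ell|\le1/\beta_\ell$, and hence
\[
 \frac1{1-\epsilon_\ell^2}
 =\cosh^2\alpha_\ell+\sinh^2\alpha_\ell\cot^2\beta_\ell
 \le(1+\tau^{-2})\cosh^2\alpha_\ell .
\]
It remains to use $\cosh^{-2}\alpha_\ell\ge1-\alpha_\ell^2\ge1-\ell^2/676$.
\end{proof}

\subsection{Small tilts}
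For $u\le2$ we use the Lambert series from $t=7.5$ onwards. To reach that
point, we extend the pairing of \cite[Lemma~3.1]{Q26} beyond $t=\pi$ by
first matching each large denominator index with its double.

\begin{lemma}\label{lem:small}
If $u\le2$, then
\[
 R\ge\begin{cases}
 0.092N,&\pi/N\le\theta\le7.5/N,\\
 0.116N,&7.5/N\le\theta\le0.2,\\
 0.183N,&0.2\le\theta\le\pi .
 \end{cases}
\]
\end{lemma}
\begin{proof}
\emph{The first arc.} We construct a bijection $i\mapsto j$ from
$\mathcal V$ to $\mathcal U$, so that $R=\sum(\rho_i-\rho_j)$. Match each
$i\in\mathcal V$ with $i>2N/3$ to $2i$. This index lies in $\mathcal U$:
either $i\le m$ and $N<2i\le2m$, or $i>2m$ and $2i=i/2+3i/2>m+N$. These
pairs contribute $\rho_i-\rho_{2i}\ge0$.

At least $T(\lfloor N/2\rfloor)\ge(N-2)/4$ elements of $\mathcal V$ are at
most $N/2$. Also, at least $(N-2)/4$ unused elements of $\mathcal U$ exceed
$3N/2$. If $2m\le N$, take the odd integers in $(3N/2,2N]$. If $2m>N$, take
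all of $(m+N,2N]$ and the odd integers in $(3N/2,2m]$. Form
$\lceil(N-2)/4\rceil$ \emph{separated} pairs from these indices, and match
the rest arbitrarily.

Put $X_j=\sin^2\beta_j/\sinh^2\alpha_j$. In a pair with $i\le2N/3$ we have
$\beta_i\le2.5$ and $j>i$, and so
\[
 X_j\le X_i\,(\sinc\beta_j/\sinc\beta_i)^2 .
\]
Now $\sinc$ decreases on $[0,\pi]$, $\sinc2.5>0.239$, and
$|\sinc y|<0.218$ for $y\ge3$. Thus $X_j\le X_i$, and the pair contributes
a nonnegative amount.

In a separated pair, $\beta_i\le t/4$ and $\beta_j\ge3t/4$. The ratio
$|\sinc\beta_j|/\sinc\beta_i$ is then at most $0.301/0.841$ for $t\le4$,
and at most $0.218/0.508$ for $t\ge4$. Hence $X_j\le0.185X_i$. Moreover
$X_i\ge\sin^2(t/4)/\sinh^2(1/2)\ge1.84$. Consequently
\[
 R\ge\frac{N-2}4\cdot\frac12\log\frac{1+1.84}{1+0.185\cdot1.84}
 \ge\frac{3(N-2)}{32}\ge0.092N .
\]

\smallskip\noindent\emph{The other arcs for $1\le u\le2$.}
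Let $7.5/N\le\theta\le0.2$ and $\ell\le20$. Then
$3.75\ell/N\le\beta_\ell\le2$ and $3.75\ell/N<0.536$. Hence
$\sin\beta_\ell\ge0.952\cdot3.75\ell/N$, while
$\sinh\alpha_\ell\le1.004\,\ell u/(2N)$. It follows that
$\epsilon_\ell\le(1+50.4/u^2)^{-1/2}$. The terms with $\ell>20$ in
Lemma~\ref{lem:lambert}(ii) satisfy $h_2\ge-3e^{-\ell}$, and
$\frac12\sum_{\ell\le20}\ell^{-2}>0.79808$. Therefore
\[
 R/M\ge0.798(1-\epsilon^2)-\tfrac32(1+\epsilon)\Li_2(s)
       +(1-\epsilon)\Li_2(s^2),
\]
where $\epsilon\le0.3$ is any common upper bound for
$\epsilon_1,\dots,\epsilon_{20}$.

For $0.2\le\theta\le\pi/2$ we have $\epsilon_1,\epsilon_2\le0.036u$. Since
$2\sum_{\ell\ge3}e^{-\ell}/\ell^2<0.015$, Lemma~\ref{lem:lambert}(i) gives
\[
 R/M\ge h_1(\epsilon_1,s)+\tfrac14h_1(\epsilon_2,s^2)-0.015 .
\]
For $\pi/2\le\theta\le\pi$ we have $\epsilon_1\le0.0051u$. Discard the even
terms and use $E_\ell\ge-2e^{-\ell}$ for odd $\ell\ge3$. This gives
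\[
 R/M\ge h_1(\epsilon_1,s)-0.012 .
\]
The table lists upper bounds for $s$ and for the relevant $\epsilon_\ell$,
with the resulting lower bounds for $R/M$.
\[
 \begin{array}{c|c|cc|cc|cc}
 &&\multicolumn{2}{c|}{[7.5/N,0.2]}&\multicolumn{2}{c|}{[0.2,\pi/2]}
  &\multicolumn{2}{c}{[\pi/2,\pi]}\\
 u&s&\epsilon&R/M&\epsilon&R/M&\epsilon&R/M\\\hline
 1&e^{-1}&0.140&0.203&0.036&0.34&0.006&0.275\\
 {[1,1.3]}&e^{-1}&0.181&0.162&0.047&0.31&0.007&0.273\\
 {[1.3,2]}&e^{-1.3}&0.272&0.233&0.072&0.39&0.011&0.367
 \end{array}
\]
As $M=N/u$, the last two rows prove the lemma for $1\le u\le2$.

\smallskip\noindent\emph{The other arcs for $u<1$.}
Put $F(z)=e^{Dz/2}A(e^{-z})$. All zeros of $A$ lie on the unit circle, so
$|F(\lambda-i\theta)|^2$ is a product of $D$ factors
$2\cosh\lambda-2\cos(\theta-\theta_j)$ with $\theta_j$ real. It therefore
increases with $\lambda\ge0$, and
\[
 |\phi(\theta)|=\frac{|F(\lambda-i\theta)|}{F(\lambda)}
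 \le\frac{|F(1/N-i\theta)|}{F(1/N)}\cdot\frac{F(1/N)}{F(0)} .
\]
On the real axis $\log F$ is even, with second derivative
$V\le2W\le2\cdot0.0843N^3$. The last quotient is thus at most
$e^{0.0843N}$. Subtracting $0.0843$ from the bounds in the first row of the
table completes the proof.
\end{proof}

\subsection{Large tilts}
For $u\ge2$ the Lambert series covers every angle with $t\ge\pi$.

\begin{lemma}\label{lem:large}
If $u\ge2$ and $M\ge13$, then
\[
 R\ge\begin{cases}
 0.46\,x^2/(1+\tau^2),&\pi/N\le\theta\le3/M,\\
 (0.68-3.01s)M,&3/M\le\theta\le1,\\
 (0.77-3.01s)M,&1\le\theta\le\pi .
 \end{cases}
\]
In particular, $R\ge0.27M$ for $\theta\ge3/M$.
\end{lemma}
\begin{proof}
On the first arc take $J=17$ in Lemma~\ref{lem:lambert}(iii). Since
$\tau\ge\pi/u$,
\[
 R\ge\frac{M\tau^2}{1+\tau^2}
 \bigl\{0.781-3.01e^{-u}(1+u^2/\pi^2)\bigr\}.
\]
Put $Z(u)=0.46\,G(u)+3.01e^{-u}(1+u^2/\pi^2)$. The function
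\[
 e^uZ'(u)=u^2\Bigl(\frac{0.46}{(1+e^{-u})^2}-\frac{3.01}{\pi^2}\Bigr)
 +\frac{6.02u}{\pi^2}-3.01
\]
increases for $u\ge2$. Hence $Z(u)\le\max\{Z(2),Z(\infty)\}<0.757$. The
expression in braces therefore exceeds $0.46\,G(u)+0.024$, which is at
least $0.46v/M$ by \eqref{eq:riemann}. This is the first bound.

For the second bound take $J=8$ when $\theta\le1/2$, where $\tau\ge3$, and
$J=4$ when $1/2\le\theta\le1$, where $\tau\ge6.5$.

For the third we use Lemma~\ref{lem:lambert}(i), together with
$h_1(\epsilon,z)\ge h_1(\epsilon,0)-2.2z$ for $\epsilon\le0.21$. On
$[1,2.5]$ we have $\epsilon_1\le0.081$ and $\epsilon_2\le0.13$. On
$[2.5,\pi]$ we have $\epsilon_1\le0.041$ and $\epsilon_3\le0.21$. The
corresponding main terms are
\[
 h_1(0.081,0)+\tfrac14h_1(0.13,0)>0.82,\qquad
 h_1(0.041,0)+\tfrac19h_1(0.21,0)>0.77 .
\]
Bound every other $E_\ell$ below by $-2s^\ell$. The total loss is at most
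$2.2\Li_2(s)\le3.01s$.
\end{proof}

\section{The two integrals at the saddle}\label{sec:integrals}
In each of \eqref{eq:second} and \eqref{eq:first}, the integrand is
nonnegative on an initial arc. We show that this arc outweighs the
absolute integral over the rest of the circle.

\subsection{The second difference}

\begin{lemma}\label{lem:second}
Let $1\le k\le D/2$. If the saddle of $k$ satisfies $u\le2$ or $M\ge110$,
then $a_k^2>a_{k-1}a_{k+1}$.
\end{lemma}
\begin{proof}
We show that every $\lambda>0$ with $u\le2$ or $M\ge110$ satisfies
\begin{equation}\label{eq:I2}
 I_2:=W^{3/2}\int_0^\pi4\sin^2(\theta/2)\,\Re\phi(\theta)\,d\theta\ge0.04 .
\end{equation}
By continuity this also holds at $\lambda=0$. Then \eqref{eq:second} gives
$p_k>(p_{k-1}+p_{k+1})/2\ge\sqrt{p_{k-1}p_{k+1}}$, which is the assertion.

We first note that
\begin{equation}\label{eq:dichotomy}
 t\le x/2\quad\text{if }u\le4,\qquad v\ge1.171M\ge128\quad\text{if }u\ge4 .
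\end{equation}
The first claim says that $W\ge4N^2$. For $u\le2$ it follows from
Lemma~\ref{lem:parameters}. For $2<u\le4$ we have $N\ge220$, and
$W\ge W(4/N)\ge(N/4)^2(NG(4)/4-0.44)\ge4N^2$. The second claim follows
from \eqref{eq:riemann}.

\smallskip\noindent\emph{The arc $x\le2.65$.}
Lemmas~\ref{lem:local} and~\ref{lem:parameters} give
\[
 0\le\Phi\le0.084x^3<\pi/2,\qquad R\le1.18x^2 .
\]
If $t>\pi$ on this arc, then $u>4$ and $\tau<0.24$. Hence $u>7$, and the
bound for $R$ comes from the last assertion of Lemma~\ref{lem:parameters}.
Also $\theta<0.01$, so $4\sin^2(\theta/2)\ge0.999\,\theta^2$. The
polynomial $1-0.084^2x^6/2$ is negative for $x\ge2.65$. The contribution
of this arc to $I_2$ is therefore at least
\begin{multline*}
 0.999\int_0^\infty x^2e^{-1.18x^2}\Bigl(1-\frac{0.084^2x^6}2\Bigr)dx\\
 =\frac{0.999\sqrt\pi}{4\cdot1.18^{3/2}}
  \Bigl(1-\frac{105\cdot0.084^2}{16\cdot1.18^3}\Bigr)>0.33 .
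\end{multline*}

\smallskip\noindent\emph{The middle arc.}
Let $x\ge2.65$, and let $\theta\le\pi/N$ if $u\le2$ and $\theta\le3/M$ if
$u>2$. For $t\le\pi$ we claim that
\[
 R\ge f_1(x):=\max\{x^2/2-x^4/154,\ x^2/4\}.
\]
For $u\le4$ this follows from \eqref{eq:lobe} and \eqref{eq:dichotomy}.
For $u\ge4$, the quartic term in \eqref{eq:lobe} is
\[
 \frac{x^4}{24v^2}\sum_{j\le N}g_2(j\lambda)
 \le\frac{22.78M\,x^4}{24(1.171M)^2}\le\frac{x^4}{154}.
\]
For $t>\pi$, Lemma~\ref{lem:large} and $v\ge43$ give
\[
 R\ge f_2(x):=\frac{0.46x^2}{\min\{1+x^2/43,\ 10\}} .
\]
If moreover $x\le2\pi$, then $u>4$ by \eqref{eq:dichotomy}, and
$R\ge f_3(x):=0.46x^2/(1+x^2/128)$. These bounds imply
\begin{equation}\label{eq:lines}
 R\ge\begin{cases}3.06+2.19(x-2.65),&2.65\le x\le5,\\
 8.4+0.6(x-5),&x\ge5.\end{cases}
\end{equation}
To verify this, use tangents on the convex pieces and chords on the
concave pieces, with the following data.
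\begin{itemize}
\item The function $f_1$ is convex up to $\sqrt{77/6}$, concave from there
to $\sqrt{77/2}$, and equal to $x^2/4$ afterwards. One has
$f_1(2.65)>3.19$, $f_1'(2.65)>2.16$, and $f_1(5)>8.44$.
\item The function $f_2$ is concave on $[2\pi,\sqrt{387}]$, with endpoint
values above $9.4$ and $17.8$. Afterwards it equals $0.046x^2$.
\item The function $f_3$ is convex and increasing on $[0,2\pi]$, with
$f_3(2.65)>3.06$, $f_3'(2.65)>2.19$, and $f_3(5)>9.6$.
\end{itemize}
Since $\int_a^\infty x^2e^{-b(x-a)}dx=a^2/b+2a/b^2+2/b^3$, the bound
\eqref{eq:lines} shows that this arc contributes less than
$0.212+0.018=0.23$ in absolute value.

\smallskip\noindent\emph{The remaining arc.}
If $u\le2$, then $W^{3/2}\le0.0245N^{9/2}$. By Lemma~\ref{lem:small} the
absolute contribution is at most
\[
 \frac{0.0245}3\bigl(7.5^3N^{3/2}e^{-0.092N}+0.2^3N^{9/2}e^{-0.116N}
 +\pi^3N^{9/2}e^{-0.183N}\bigr).
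\]
This decreases for $N\ge140$, and at $140$ it is less than
$0.015+0.027+0.009<0.06$. If $u>2$, Lemma~\ref{lem:large} and
$W\le1.68M^3$ give the bound $23M^{9/2}e^{-0.27M}$, which is less than
$0.01$ for $M\ge110$.

Thus $I_2\ge0.33-0.23-0.06$, and \eqref{eq:I2} follows.
\end{proof}

\subsection{The first difference}
The weight in \eqref{eq:first} does not vanish at $\theta=0$. This allows
much smaller values of $M$.

\begin{lemma}\label{lem:first}
Let $1\le k\le D/2$. If the saddle of $k$ satisfies $u\ge2$ and $M\ge13$,
then $a_k>a_{k-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:first} it suffices to show that
\[
 I_1:=\sqrt W\int_0^\pi\Re\Bigl(\frac{1-w}{1-r}\,\phi(\theta)\Bigr)d\theta>0 .
\]
The quotient $(1-w)/(1-r)$ has real part at least $1$ and imaginary part
in $[-\tau,0]$. Its modulus is
\[
 1/\epsilon_1\le\sqrt{1+4M^2\sin^2(\theta/2)}\le\sqrt{1+\tau^2}.
\]
Also $\tau\le x/\sqrt{20}$ by Lemma~\ref{lem:parameters}.

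\smallskip\noindent\emph{The arc $x\le1.7$.}
Here $\tau\le0.381$, so $t>\pi$ forces $u>7$. Lemmas~\ref{lem:local}
and~\ref{lem:parameters} give $R\le1.07x^2$ and $0\le\Phi\le0.244x^3$. In
particular $\Phi+\arctan\tau<1.2+0.365<\pi/2$. The integrand is thus at
least $e^{-R}(\cos\Phi-\tau\sin\Phi)\ge0$. The bracket is also at least
$1-0.03x^6-0.055x^4$, a polynomial that is negative for $x\ge1.7$. This
arc therefore contributes at least
\begin{multline*}
 \int_0^\infty e^{-1.07x^2}(1-0.03x^6-0.055x^4)\,dx\\
 =\frac{\sqrt\pi}{2\sqrt{1.07}}\Bigl(1-\frac{15\cdot0.03}{8\cdot1.07^3}
 -\frac{3\cdot0.055}{4\cdot1.07^2}\Bigr)>0.78 .
\end{multline*}

\smallskip\noindent\emph{The arc $x\ge1.7$, $\tau\le3$.}
Put $\tau_0=\sqrt{0.84}$. If $t\le\pi$ or $\tau\le\tau_0$, then
$R\ge x^2/4$ by \eqref{eq:lobe} and Lemma~\ref{lem:large}. These angles
contribute, in absolute value, at most
\[
 \int_{1.7}^\infty\Bigl(1+\frac{x^2}{40}\Bigr)e^{-x^2/4}dx
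 =1.05\sqrt\pi\,\operatorname{erfc}(0.85)+0.085e^{-0.7225}<0.47 .
\]
By Lemma~\ref{lem:large}, the other angles contribute at most
\[
 \sqrt v\int_{\tau_0}^3\sqrt{1+\tau^2}\,
 \exp\Bigl(-\frac{0.46v\tau^2}{1+\tau^2}\Bigr)d\tau .
\]
This decreases for $v\ge20$, so take $v=20$. On $[\tau_0,3]$, concavity
gives $9.2\tau^2/(1+\tau^2)\ge4.2+1.95(\tau-\tau_0)$. Also
$\sqrt{1+\tau^2}\le1.36+\tau-\tau_0$. The expression is thus at most
$\sqrt{20}\,e^{-4.2}(1.36/1.95+1/1.95^2)<0.07$.

\smallskip\noindent\emph{The arc $\tau\ge3$.}
Here $2M\sin(\theta/2)\ge2.99$. Together with $W\le1.68M^3$, this gives
$\sqrt W/\epsilon_1\le1.37M^{5/2}\cdot2\sin(\theta/2)$. By
Lemma~\ref{lem:large}, the absolute contribution is at most
\[
 1.37M^{5/2}e^{3.01sM}\bigl(0.49e^{-0.68M}+3.52e^{-0.77M}\bigr)
 \le2.17M^{5/2}e^{-(0.68-3.01s)M}.
\]
Since $u\ge140/M$, we have $s\le e^{-7}$ for $13\le M\le20$ and
$s\le e^{-3}$ for $20\le M\le46$. For $M\ge46$ we use $s\le e^{-2}$. In
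each range the resulting bound decreases with $M$. Its values at
$M=13,20,46$ are below $0.2$, $0.1$, $0.12$, respectively.

Hence $I_1>0.78-0.47-0.07-0.2>0$.
\end{proof}

\section{Completion of the proofs}\label{sec:proof}
The degrees whose saddle has $M<13$ are covered by a counting argument.

\begin{lemma}\label{lem:low}
Theorem~\ref{thm:main}{\rm(i)} holds for $1\le k\le2N-3$.
\end{lemma}
\begin{proof}
Let $\mathcal V'=\mathcal V\setminus\{1\}$, and write
\[
 P(q)=\prod_{j\in\mathcal V'}(1-q^j)^{-1}=\sum_ic_iq^i,\qquad
 \prod_{j\in\mathcal V'}(1+q^j)=\sum_i\nu_iq^i,
\]
with $c_i=\nu_i=0$ for $i<0$. All elements of $\mathcal U$ exceed $N$, so
\[
 a_k-a_{k-1}=c_k-\sum_{j\in\mathcal U}c_{k-j}\qquad(k\le2N).
\]
For $k\le N$ the sum vanishes, and $c_k=0$ exactly when $k$ is not a sum
of elements of $\mathcal V'$. This set begins with $3,4,5$ if $m=1$, with
$2,5$ if $m=2$, and with $2,3$ otherwise. That gives the stated
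exceptions.

Let $N<k\le2N-3$. The identity $P(q)=P(q^2)\sum_i\nu_iq^i$ gives
$c_k=\sum_ic_i\nu_{k-2i}$. The term $i=k-j$ is $c_{k-j}\nu_{2j-k}$, and the
term $i=0$ is $\nu_k$. It therefore suffices to prove that
\[
 \nu_k\ge2,\qquad \nu_{2j-k}\ge1\quad(j\in\mathcal U,\ j\le k).
\]
Note that $5\le2j-k\le k$.

Suppose that $5m<N$. Then $j>m+N$, so $2j-k\ge2m+5$. Every integer in
$[2m+5,N]$ belongs to $\mathcal V'$. Every $i\in(N,2N-3]$ equals
$(\lceil i/2\rceil-b)+(\lfloor i/2\rfloor+b)$ for $b=1,2$, and the summands
are distinct elements of $(2N/5,N]\subseteq\mathcal V'$.

Suppose that $5m\ge N$, and put $h=\lceil N/5\rceil\ge28$. Then
$[2,h]\subseteq\mathcal V'$. By induction on $h$, the subset sums of
$[2,h-1]$ include every integer from $2$ to $\binom h2-3$, and
$\binom h2-3\ge10h\ge2N$. Apply this to $2j-k$, to $k$, and to $k-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
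(i) By Lemma~\ref{lem:low} we may assume that $k\ge2N-2\ge278$. The saddle
of $k$ then has $M\ge13$ by \eqref{eq:mean}. If $u\ge2$, apply
Lemma~\ref{lem:first}.

If $u<2$, the saddle of every $j\in[k,D/2]$ also has $u<2$. By
Lemma~\ref{lem:second} and symmetry, $a_j^2>a_{j-1}a_{j+1}$ for
$k\le j\le D-k$. In particular these $a_j$ are positive, and we may assume
that $a_{k-1}>0$. The ratios $a_j/a_{j-1}$ decrease strictly for
$k\le j\le D-k+1$. The last is the reciprocal of the first, so
$a_k/a_{k-1}>1$.

(ii) The hypothesis forces $N^2\ge D\ge40000$, so $N\ge140$. By symmetry we
may assume that $k\le D/2$. Then \eqref{eq:mean} gives $M\ge110$, and
Lemma~\ref{lem:second} applies.
\end{proof}

The other two theorems follow from a local limit theorem that includes
all derivatives. Implied constants below are absolute.

\begin{lemma}\label{lem:limit}
Consider any sequence of triples $(m,N,k)$ with $k\le D/2$ and
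$k\to\infty$. Let $\lambda$ be the saddle of $k$, and put $\eta=V^{-1/2}$.
Then $\eta^2\asymp k^{-3/2}$. Moreover, there are numbers $B>0$ and smooth
real functions $f$ such that
\[
 a_{k+j}=Be^{\lambda j}f(j\eta)\qquad(j\in\mathbb Z),
\]
and $f(y)\to e^{-y^2/2}$ uniformly on $\mathbb R$, together with each of
its derivatives.
\end{lemma}
\begin{proof}
Put $L=\min(N,M)$. By \eqref{eq:mean} and $D\le N^2$, we have $L\to\infty$.
By \eqref{eq:meanvar}, $k\asymp L^2$ and $V\asymp W\asymp L^3$.

On the disc $|z-\lambda|\le1/(2L)$, the function $\log A(e^{-z})$ is
analytic and differs from a constant by $O(L)$. For $u\ge1$, its modulus
is at most $-\sum_j\log(1-e^{-j\lambda/2})=O(M)$. For $u\le1$, use
\[
 A(e^{-z})=A(1)\prod_{j\le2N}\Bigl(\frac{1-e^{-jz}}{jz}\Bigr)^{-e_j},
 \qquad|jz|\le3 .
\]
Cauchy's estimates give $\log\phi(\theta)=-V\theta^2/2+O(L^4|\theta|^3)$
for $|\theta|\le1/(4L)$. Hence $\phi(\eta\xi)\to e^{-\xi^2/2}$ locally
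uniformly in $\xi$.

By \eqref{eq:lobe} and Lemmas~\ref{lem:small} and~\ref{lem:large}, there
is an absolute $c>0$ with
\[
 |\phi(\eta\xi)|\le e^{-c\xi^2}+e^{-cL}\qquad(|\xi|\le\pi/\eta).
\]
This includes $\lambda=0$ by continuity. Define
\[
 f(y)=\frac1{\sqrt{2\pi}}\int_{-\pi/\eta}^{\pi/\eta}
 \phi(\eta\xi)e^{-iy\xi}\,d\xi,\qquad
 B=\frac{\eta\,e^{\lambda k}A(r)}{\sqrt{2\pi}} .
\]
The function $f$ is real because $\phi(-\theta)=\overline{\phi(\theta)}$,
and the formula for $a_{k+j}$ is Fourier inversion. Differentiation under
the integral introduces only a power of $\xi$. Since $1/\eta=O(L^{3/2})$,
the two estimates for $\phi$ give the asserted convergence.
\end{proof}

In particular, every difference quotient of $f$ with step $\eta$ tends to
the corresponding derivative of $e^{-y^2/2}$. A property that holds
eventually along every such sequence of triples holds for all $k$ beyond a
bound independent of $m$ and $N$.

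\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:limit},
\[
 \log\frac{a_k^2}{a_{k-1}a_{k+1}}=\log\frac{f(0)^2}{f(-\eta)f(\eta)}
 \sim\eta^2\asymp k^{-3/2}.
\]
This proves the second estimate for $K\le k\le D/2$, where $K$ is an
absolute constant. In the same range, telescoping and symmetry give
\[
 2\log\frac{a_k}{a_{k-1}}=\sum_{j=k}^{D-k}\log\frac{a_j^2}{a_{j-1}a_{j+1}}
 \asymp\sum_{j=k}^{D-k}\min(j,D-j)^{-3/2}\asymp\frac{D+1-2k}{D\sqrt k},
\]
which is equivalent to the first estimate.

Now let $k<K$. Since $|e_j|\le1$, we have $a_j\le p(j)$, so
$a_{k-1},a_k,a_{k+1}$ are bounded positive integers. By
Theorem~\ref{thm:main}, both middle expressions in the theorem are
$\asymp1$ in their stated ranges. So are the outer expressions, because
$1/(2k)\le(D+1-2k)/D\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
We take $K_d\ge20000$, so that $I$ is empty unless $N\ge140$. Fekete's
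criterion \cite[Chapter~2, \S3]{K68} states that all minors of order at
most $d$ of a matrix are positive if those with consecutive rows and
consecutive columns are. Apply it to the matrix $(a_{i-j})$ with
$i_1\le i\le i_d$ and $j_1\le j\le j_d$. This reduces (a) to the
positivity of $\det(a_{k+i-j})_{0\le i,j<h}$ for $h\le d$ and $k\in I$.

The symmetry $a_k=a_{D-k}$ transposes these matrices, reverses Jensen
polynomials, and commutes with $\mathcal L$. After enlarging $K_d$ by $d$,
it is therefore enough to work along a sequence as in
Lemma~\ref{lem:limit}.

(a) The determinant equals $B^h\det(f((i-j)\eta))_{0\le i,j<h}$. Taking
successive differences of rows and of columns, we find
\[
 \eta^{-h(h-1)}\det\bigl(f((i-j)\eta)\bigr)\longrightarrow
 \det\Bigl(\partial_y^i\partial_z^je^{-(y-z)^2/2}\big|_{y=z=0}\Bigr)
 =\prod_{i<h}i!>0 .
\]
For the last equality, write $e^{-(y-z)^2/2}=e^{-y^2/2}e^{yz}e^{-z^2/2}$.
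The outer factors multiply the matrix of derivatives by unitriangular
matrices.

(b) Substitute $X=-e^{-\lambda}(1+\eta Y)$ and divide by $B(-\eta)^d$. For
each real $Y$ the result is
\[
 \eta^{-d}\sum_{j=0}^d(-1)^{d-j}\binom dj(1+\eta Y)^jf(j\eta)
 \longrightarrow\partial_y^d\,e^{Yy-y^2/2}\big|_{y=0}.
\]
The limit is the monic Hermite polynomial of degree $d$, which has $d$
distinct real zeros. The same eventually holds for any real polynomials of
degree at most $d$ that converge to it.

(c) We have
$(\mathcal La)_{k+j}=B^2\eta^2e^{2\lambda j}\widetilde f(j\eta)$, where
\[
 \widetilde f(y)=\frac{f(y)-f(y-\eta)}\eta\cdot\frac{f(y+\eta)-f(y)}\eta
 -f(y)\frac{f(y+\eta)-2f(y)+f(y-\eta)}{\eta^2}.
\]
If $f\to be^{-\gamma y^2}$ with all derivatives, where $b,\gamma>0$, then
$\widetilde f\to2\gamma b^2e^{-2\gamma y^2}$ with all derivatives. After
$d$ iterations, $(\mathcal L^da)_k$ is a positive multiple of a quantity
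with a positive limit.
\end{proof}

\end{document}
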